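\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\newtheorem{Definition}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand\A{{\mathbb A}}
\renewcommand\P{{\mathbb P}}
\renewcommand\L{{\mathbb L}}
\newcommand\cC{{\mathcal C}}
\newcommand\cF{{\mathcal F}}
\newcommand\cG{{\mathcal G}}
\newcommand\cM{{\mathcal M}}
\newcommand\cN{{\mathcal N}}
\newcommand\cO{{\mathcal O}}
\newcommand\rk{\operatorname{rk}}
\newcommand\Bl{\operatorname{Bl}}
\newcommand\Conf{\operatorname{Conf}}
\newcommand\bConf{\overline{\operatorname{Conf}}}
\newcommand\ctr{/\!/}
\newcommand\smin{\smallsetminus}

\begin{document}

\title[Strata and motives of graph configuration spaces]
{Strata and motives of graph configuration spaces from one local model}
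\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the two structure theorems of
Ceyhan and Marcolli on the wonderful compactification $\bConf_\Gamma(X)$
of the configuration space of a graph $\Gamma$ in a smooth variety $X$.
One describes the open boundary strata as bundles of screens, and the
other decomposes the motive as a sum over nests. In place of the general
theory of arrangements of subvarieties, we follow one ideal for each edge
through the blowups. Near every point of every intermediate variety, these
ideals come from the linear arrangement of a subgraph of $\Gamma$, and a
blowup only rescales one block of that subgraph. Both theorems are read
off from this local picture. The open strata turn out to be fiber products
of their screen bundles.
\end{abstract}

\maketitle

\section{Introduction}

A Feynman amplitude in position space is singular wherever two adjacent
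vertices of its graph collide. A well established way of organizing these
singularities is to blow up the collision loci until they form a normal
crossings divisor. For the complete graph this is the construction of
Fulton--MacPherson \cite{FM}, whose real counterpart appears in
Axelrod--Singer \cite{AS}. Versions adapted to an arbitrary graph were
given by Kuperberg--Thurston \cite{KT} and Poirier \cite{Po}. The algebraic
versions belong to the family of wonderful models of De Concini--Procesi
\cite{DP}, MacPherson--Procesi \cite{MP} and Li \cite{LiW}, whose role in
renormalization is studied in \cite{BBK}.

Ceyhan and Marcolli \cite{CM} based their study of residues of Feynman
integrals on two results about the compactification $\bConf_\Gamma(X)$.
The first, their Theorem~1, says that each open boundary stratum is a
bundle of screens over the configuration space of a quotient graph. The
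second, their Propositions 6, 8 and 9, computes the Chow motive, the
Voevodsky motive and the Grothendieck class. Their proofs check that the
diagonals form a building set and then appeal to two papers of Li. That
route needs a theory of clean intersections and of factorizations with
respect to a minimal center. It also needs a proof that arrangements,
building sets and nests survive a blowup
\cite[Lemmas 2.4--2.6, Proposition 2.8, Lemma 2.9, \S 5]{LiW}, and a further
analysis of the transforms of nested intersections
\cite[Proposition 2.7]{LiM}. The recent work \cite{GGG} on Chow rings of
wonderful compactifications rests on the same foundations.

Here we prove both results without that theory. We carry along only one
ideal for each edge of $\Gamma$, and we attach to a point $w$ of an
intermediate blowup the graph $G(w)$ of those edges whose ideal vanishes
at $w$. The one geometric statement to be proved, Proposition~\ref{model},
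is that near $w$ these ideals are generated by vectors $y_e$ whose only
relations are that they add up to zero around the cycles of $G(w)$. The
center of the next blowup, if it contains $w$, corresponds to a block of
$G(w)$. A cycle never leaves a block, so the blowup acts on a direct factor
of the linear model, and the induction step is the blowup of the origin in
a vector space. Nests never have to be transformed: they are the
sequences of graphs $G(w)$ that occur along the tower. Apart from
elementary facts on blowups and on blocks of graphs, the only result we
quote is the formula for the motive of one smooth blowup.

Several ingredients have earlier sources. Screens come from \cite{FM},
and dividing an ideal by the exceptional divisor is the usual weak
transform from resolution of singularities. Explicit charts for linear
wonderful models are in \cite{DP}, and the use of local product structures
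is basic to \cite{MP}. The combinatorics of the intermediate blowups is
studied in \cite{FK} and \cite{BDF}. Our last step, which applies the
blowup formula once for each center, is the induction of
\cite[\S 3]{LiM}; for linear arrangements it goes back to \cite{DP}, see
\cite[Proposition 5.1]{GS}. What we simplify is the geometry on which this
induction and the description of the strata depend. The argument uses the
linear relations among diagonals, and we make no claim about Li's theorems
for general arrangements.

\section{Graph configuration spaces and their boundary strata}

Throughout, $X$ is a smooth quasi-projective variety of dimension $d\geq1$
over a field $k$, and $\Gamma$ is a finite graph with vertex set $V$,
without looping or multiple edges. Points are scheme-theoretic points, and
$\P(Q)$ is the space of lines in $Q$.

\subsection{Flats, blocks and nests}

We identify a subgraph $F\subseteq\Gamma$ with its set of edges. We write
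$V_F$ for the set of their endpoints and $\rk F$ for the number of edges in
a spanning forest of $F$. The graph $\Gamma\ctr F$ is obtained by
contracting the edges of $F$ and merging multiple edges. The equations
$x_u=x_v$, for $uv\in F$, define the diagonal
$\Delta_F\cong X^{V(\Gamma\ctr F)}$ in $X^V$, where $V(\cdot)$ denotes the
full vertex set of a quotient graph. Its ideal is
$I_F=\sum_{e\in F}I_e$.

A subgraph $F$ is a \emph{flat} if it contains every cycle of $\Gamma$ that
has at most one edge outside $F$. Equivalently, the connected components
of $F$ are induced subgraphs. A nonempty subgraph is \emph{biconnected} if
it is connected and has no cut vertex; this includes single edges. The
\emph{blocks} of a graph $G$ are its maximal biconnected subgraphs. They
partition its edges \cite[\S 3.1]{Di}, which gives the following dichotomy.
\begin{itemize}
\item[(B)] If $\gamma$ is a block of $G$, then a biconnected subgraph of
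$G$, for instance a cycle, either lies in $\gamma$ or shares no edge
with $\gamma$.
\end{itemize}

\begin{Definition}\label{defconf}
Let $\cG$ be the set of biconnected induced subgraphs of $\Gamma$. The
configuration space is $\Conf_\Gamma(X)=X^V\smin\bigcup_e\Delta_e$. Its
wonderful compactification $\bConf_\Gamma(X)$ is its closure in
$X^V\times\prod_{\gamma\in\cG}\Bl_{\Delta_\gamma}X^V$.
\end{Definition}

Number $\cG=\{\gamma_1,\dots,\gamma_n\}$ so that
$\gamma_i\supseteq\gamma_j$ implies $i\leq j$. Let $\cF_i$ be the set of
flats that contain none of $\gamma_1,\dots,\gamma_i$. Thus
$\gamma_j\in\cF_i$ for $j>i$, and $\cF_n=\{\emptyset\}$ because every edge
belongs to $\cG$.

\begin{Lemma}\label{blocks}
\textup{(a)} Let $\gamma$ be a block of a flat $G$. A subgraph
$F\subseteq G$ is a flat if and only if $F\cap\gamma$ and $F\smin\gamma$
are flats. In particular $\gamma\in\cG$.

\textup{(b)} If $G\in\cF_{i-1}$ contains $\gamma_i$, then $\gamma_i$ is a
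block of $G$.
\end{Lemma}

\begin{proof}
(a) A cycle with at most one edge outside $F$ lies in $G$, hence by (B) in
$\gamma$ or in $G\smin\gamma$. So the condition on $F$ splits into the two
stated conditions. For the last assertion take $F=G$.

(b) The block containing $\gamma_i$ is some $\gamma_j$ with $j\leq i$, and
$G\in\cF_{i-1}$ rules out $j<i$.
\end{proof}

The blocks of a flat $G$ index the minimal diagonals $\Delta_\gamma$,
$\gamma\in\cG$, that contain $\Delta_G$. The definition of nests by flags,
in \cite[Definition 2.3]{LiW} and \cite[\S 2.4]{CM}, therefore reads as
follows.

\begin{Definition}\label{defnest}
A nest is the set $\cN\subseteq\cG$ of all blocks of the members of a chain
of flats $G_1\subseteq\dots\subseteq G_m$. The empty set is a nest. For
$\gamma\in\cN$ we put
$\cN_{<\gamma}=\{\gamma'\in\cN:\gamma'\subsetneq\gamma\}$. We write
$\Gamma\ctr\cN$ and $\gamma\ctr\cN_{<\gamma}$ for the graphs obtained by
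contracting all members of $\cN$ and of $\cN_{<\gamma}$, respectively.
\end{Definition}

These two quotients are the graphs $\Gamma/\delta_\cN(\Gamma)$ and
$\gamma/\delta_\cN(\gamma)$ of \cite{CM}. Call a sequence
$(F_0,\dots,F_n)$ \emph{admissible} if
\begin{equation}\label{adm}
F_i\in\cF_i\quad(0\leq i\leq n),\qquad
F_{i-1}\in\{F_i,\ F_i\cup\gamma_i\}\quad(1\leq i\leq n).
\end{equation}

\begin{Lemma}\label{nests}
Admissible sequences correspond bijectively to nests, through
\[
\cN=\{\gamma_i:F_{i-1}\neq F_i\},\qquad
F_i=\bigcup\{\gamma_j\in\cN:j>i\}.
\]
For $\gamma_i\in\cN$, the graph $F_i\cap\gamma_i$ is the union of the
members of $\cN_{<\gamma_i}$.
\end{Lemma}

\begin{proof}
Let $(F_i)$ be admissible and define $\cN$ by the first formula. The second
formula holds because $F_n=\emptyset$. If $\gamma_i\in\cN$, then $\gamma_i$
is a block of $F_{i-1}$ by Lemma~\ref{blocks}(b). Every other block of
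$F_{i-1}$ lies in $F_i$, and so is a block of $F_i$. By descending
induction, $\cN$ is the set of blocks of the chain
$F_n\subseteq\dots\subseteq F_0$, hence a nest. The last assertion follows
from (B), applied to the block $\gamma_i$ of $F_{i-1}$.

Conversely, let $\cN$ come from a chain $G_1\subseteq\dots\subseteq G_m$.
Fix $i$, and let $F_i$ be the union of $\cM=\{\gamma_j\in\cN:j>i\}$. Suppose
that $A$ is a biconnected subgraph of $\Gamma$ with a connected spanning
subgraph $A_0\subseteq F_i$. We claim that $A$ lies in a member of $\cM$.
Among the members of $\cM$ that share an edge with $A_0$, choose one, say
$\gamma$, which is a block of $G_s$ with $s$ maximal. Then
$A_0\subseteq G_s$, so $A\subseteq G_s$ since $G_s$ is a flat, and
$A\subseteq\gamma$ by (B). This proves the claim.

Taking for $A$ a cycle shows that $F_i$ is a flat. Taking $A=A_0=\gamma_l$
shows that $\gamma_l\subseteq F_i$ forces $l>i$. So $(F_i)$ is admissible,
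and since $\gamma_i\not\subseteq F_i$ it determines $\cN$ by the first
formula.
\end{proof}

\begin{rem}
The pairwise conditions listed in \cite[Proposition 3]{CM} are weaker than
Definition~\ref{defnest}. Two sides of a triangle satisfy them but do not
form a nest, as already noted in \cite[\S 2.1]{LiW}. The theorems have to
be read with the definition by flags.
\end{rem}

\subsection{The tower of blowups and its local model}

We use three standard facts. Blowing up commutes with flat base change
\cite[Tag 0805]{St}. Multiplying an ideal by an invertible ideal does not
change its blowup \cite[Exercise II.7.11]{Ha}. For a morphism $Y'\to Y$ and
an ideal $I$ on $Y$, the blowup of $Y'$ along $I\cO_{Y'}$ is the strict
transform of $Y'$, a closed subscheme of $Y'\times_Y\Bl_IY$
\cite[Tag 080E]{St}.

We define schemes $Y_i$ with an ideal $J_i(e)$ for each edge $e$. For a
subgraph $F$ we write $J_i(F)=\sum_{e\in F}J_i(e)$, and $Z_i(F)$ for the
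subscheme that this ideal defines. Start with $Y_0=X^V$ and $J_0(e)=I_e$.
Let $p_i:Y_i\to Y_{i-1}$ be the blowup along $Z_{i-1}(\gamma_i)$, with
exceptional divisor $E_i$, and set
\begin{equation}\label{weak}
J_i(e)=\begin{cases}
J_{i-1}(e)\,\cO_{Y_i}(E_i)&\text{if } e\in\gamma_i,\\
J_{i-1}(e)\,\cO_{Y_i}&\text{if } e\notin\gamma_i.
\end{cases}
\end{equation}
The first line is an ideal because
$J_{i-1}(e)\subseteq J_{i-1}(\gamma_i)$. We keep the name $E_j$ for the
pullback of $E_j$ to later stages. For $w\in Y_i$ put
\[
G(w)=\{e: w\in Z_i(e)\},\qquad
\cN(w)=\{\gamma_j: j\leq i,\ w\in E_j\}.
\]

The local models are vector spaces. Orient the edges of $\Gamma$, and let
$Q_F$ be the image of the linear map
\[
(\A^d)^V\to(\A^d)^F,\qquad \xi\mapsto(\xi_u-\xi_v)_{uv\in F}.
\]
It has dimension $d\rk F$ and consists of the families $(y_e)_{e\in F}$
whose signed sum around each cycle of $F$ is zero. For $F'\subseteq F$ the
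projection $Q_F\to Q_{F'}$ is onto. If $\gamma$ is a block of $G$ and
$F\subseteq G$, then (B) gives
\begin{equation}\label{split}
Q_F=Q_{F\cap\gamma}\times Q_{F\smin\gamma}.
\end{equation}

\begin{Definition}
A chart at $w\in Y_i$ is a smooth morphism
\[
(y,t):U\to Q_{G(w)}\times\A^{\cN(w)},
\]
defined on an open neighborhood of $w$, with the following properties. For
$e\in G(w)$ the $d$ components of $y_e$ generate $J_i(e)$ on $U$. For
$\gamma_j\in\cN(w)$ the function $t_j$ is an equation of $E_j$ on $U$. The
remaining $Z_i(e)$ and $E_j$ do not meet $U$.
\end{Definition}

The last property can always be achieved by shrinking $U$.

\begin{Proposition}\label{model}
Every point $w\in Y_i$ has a chart, and $G(w)\in\cF_i$. For $i\geq1$, the
graph $G(p_i(w))$ equals $G(w)\cup\gamma_i$ if $w\in E_i$, and $G(w)$
otherwise.
\end{Proposition}

\begin{proof}
Let $i=0$ and $w=(x_v)$. The graph $G(w)$ is a flat because equality is
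transitive. Choose \'etale coordinates $z_v:U_v\to\A^d$ near each $x_v$,
taking the same ones at vertices joined by an edge of $G(w)$, and put
\begin{equation}\label{initial}
y^0_e=z_u(x_u)-z_v(x_v)\qquad\text{for } e=uv\in G(w).
\end{equation}
The map $y^0$ is an \'etale map followed by a linear surjection, so it is
smooth. The diagonal of an \'etale map is an open immersion, so $y^0_e$
generates $I_e$ near $w$. Thus $y^0$ is a chart.

Now let $i\geq1$, and write $p=p_i$, $\gamma=\gamma_i$ and $G=G(p(w))$. By
induction $G\in\cF_{i-1}$. If $w\notin E_i$, then $\gamma\not\subseteq G$,
and near $w$ the map $p$ is an isomorphism that matches all the ideals.
There is nothing more to prove in this case.

If $w\in E_i$, then $\gamma\subseteq G$, so $\gamma$ is a block of $G$ by
Lemma~\ref{blocks}(b). By \eqref{split}, a chart at $p(w)$ is a smooth map
\[
U\to Q_\gamma\times R,\qquad R=Q_{G\smin\gamma}\times\A^{\cN(p(w))},
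\]
and the center of the blowup is the preimage of $0\times R$. Hence
$p^{-1}(U)=U\times_{Q_\gamma}\Bl_0Q_\gamma$ is smooth over
$\Bl_0Q_\gamma\times R$. The variety $\Bl_0Q_\gamma$ is covered by open
sets $\A^1\times H$, where $H\subset Q_\gamma$ is an affine hyperplane not
containing $0$, and the map to $Q_\gamma$ is $(s,\eta)\mapsto s\eta$. Over
such an open set we have
\begin{equation}\label{rescale}
E_i=\{s=0\},\qquad y_e=s\,\eta_e,\qquad J_i(e)=(\eta_e)
\quad\text{for } e\in\gamma,
\end{equation}
while the other ideals and divisors are simply pulled back. So over $U$
the divisor $E_i$ is the product of the center with $\P(Q_\gamma)$, and
each of its points $w'$ satisfies
\begin{equation}\label{newgraph}
G(w')=\bigl(G(p(w'))\smin\gamma\bigr)\cup\{e\in\gamma:\eta_e(w')=0\}.
\end{equation}
In particular $G=G(w)\cup\gamma$.

Let $K=\{e\in\gamma:\eta_e(w)=0\}$. This is a flat, because $\gamma$ is a
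flat and the $\eta_e$ satisfy the cycle relations. It differs from
$\gamma$, because $\eta(w)\neq0$. By Lemma~\ref{blocks}(a),
$G(w)=(G\smin\gamma)\cup K$ is a flat. It lies in $G$ and does not contain
$\gamma$, so it belongs to $\cF_i$.

Finally, the kernel of the surjection $Q_\gamma\to Q_K$ meets $H$, namely
at $\eta(w)$. The kernel is therefore not parallel to $H$, and the affine
map $H\to Q_K$ is surjective, hence smooth. Composing with
\[
\A^1\times H\times R\ \longrightarrow\ \A^1\times Q_K\times R
=Q_{G(w)}\times\A^{\cN(w)}
\]
gives a chart at $w$, with $t_i=s$.
\end{proof}

The charts show at once that $Y_i$ and all the $Z_i(F)$ are smooth, and
that $E_1+\dots+E_i$ is a divisor with simple normal crossings. They also
describe the effect of one blowup on each $Z_{i-1}(F)$.

\begin{Proposition}\label{step}
Let $i\geq 1$ and $F\in\cF_i$.

\textup{(a)} The variety $Z_i(F)$ is the strict transform of $Z_{i-1}(F)$,
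that is, its blowup along $Z_{i-1}(F\cup\gamma_i)$. This center is empty
unless $F\cup\gamma_i\in\cF_{i-1}$. When it is not empty, its codimension
in $Z_{i-1}(F)$ is everywhere
\[
r_i(F)=d\,\bigl(\rk\gamma_i-\rk(F\cap\gamma_i)\bigr)>0.
\]

\textup{(b)} If $F$ is biconnected, then $J_{i-1}(F)\,\cO_{Y_i}$ equals
$J_i(F)\,\cO_{Y_i}(-E_i)$ when $F\subseteq\gamma_i$, and equals $J_i(F)$
otherwise.
\end{Proposition}

\begin{proof}
Put $\gamma=\gamma_i$. Away from $Z_{i-1}(\gamma)$ nothing changes, so we
work over a chart $U\to Q_\gamma\times R$ at a point of $Z_{i-1}(\gamma)$
with graph $G$, as in the previous proof.

If $F\not\subseteq G$, an edge of $F\smin G$ lies outside $\gamma$. Then
$J_{i-1}(F)$ and $J_i(F)$ are both the unit ideal over $U$, in agreement
with (a) and (b).

If $F\subseteq G$, let $L=\ker(Q_\gamma\to Q_{F\cap\gamma})$, and let
$R'\subseteq R$ be given by $y_e=0$ for $e\in F\smin\gamma$. Then
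$Z_{i-1}(F)$ is the preimage of $L\times R'$ and $Z_{i-1}(F\cup\gamma)$ is
the preimage of $0\times R'$. By \eqref{rescale}, $Z_i(F)$ is the preimage
of $\Bl_0L\times R'$. We have $\dim L=r_i(F)$, which is positive since
$F\cap\gamma$ is a flat properly contained in $\gamma$. By
Lemma~\ref{blocks}(a), $F\cup\gamma$ is a flat. It lies in $G$, so it
belongs to $\cF_{i-1}$. This proves (a). If $F$ is biconnected, then by (B)
either all or none of its edges lie in $\gamma$, and (b) follows from
\eqref{weak}.
\end{proof}

\begin{Corollary}\label{closure}
We have $Y_n=\bConf_\Gamma(X)$, and the boundary of $\Conf_\Gamma(X)$ in
it is $E_1\cup\dots\cup E_n$.
\end{Corollary}

\begin{proof}
By Proposition~\ref{step}(b), the ideal $I_{\gamma_i}\cO_{Y_{i-1}}$ is the
product of $J_{i-1}(\gamma_i)$ with an invertible ideal. So $Y_i$ is also
the blowup of $I_{\gamma_i}\cO_{Y_{i-1}}$, and it is closed in
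$Y_{i-1}\times\Bl_{\Delta_{\gamma_i}}X^V$. Hence $Y_n$ is a smooth closed
subscheme of the product in Definition~\ref{defconf}. By
Proposition~\ref{model}, a point of $Y_n$ lies on no $E_j$ exactly when its
image in $X^V$ has empty graph. So the complement of the divisors, which is
dense, maps isomorphically onto $\Conf_\Gamma(X)$.
\end{proof}

\begin{rem}
By Proposition~\ref{step}(a), the center $Z_{j-1}(\gamma_j)$ is the
iterated strict transform of $\Delta_{\gamma_j}$. In the later blowups
$E_j$ is pulled back from the factor $R$, so its pullback is its strict
transform. Our tower is therefore the one in \cite[\S 2.3]{CM}, and $E_j$
is the divisor called $E_{\gamma_j}$ there.
\end{rem}

\subsection{Open strata as bundles of screens}

For $\cN\subseteq\cG$, the open stratum
$X_\cN^\circ=\{w\in Y_n:\cN(w)=\cN\}$ consists of the points that lie on
exactly those boundary divisors which are indexed by $\cN$.

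Consider a point of $\Delta_\gamma$ at which the vertices of $\gamma\in\cG$
all sit at $x\in X$, and write $T_x$ for the tangent space. The fiber of
$\Bl_{\Delta_\gamma}X^V$ over this point is $\P(T_x^{V_\gamma}/T_x)$. Its
points are called \emph{screens}: they are nonconstant families
$(\xi_v)_{v\in V_\gamma}$ of tangent vectors, up to translation and
homothety.

Let $\cN$ be a nest with admissible sequence $(F_i)$, and put
\[
B_\cN=\{w\in X^V:G(w)=F_0\}=\Conf_{\Gamma\ctr\cN}(X).
\]
For $\gamma\in\cN$, let $\cC_\gamma\to B_\cN$ be the bundle of those screens
for which the edges $uv$ of $\gamma$ with $\xi_u=\xi_v$ are exactly the
edges of the members of $\cN_{<\gamma}$. Its fiber is the open subset of
$\P\bigl(T_x^{V(\gamma\ctr\cN_{<\gamma})}/T_x\bigr)$ on which adjacent
vertices occupy distinct points. A local trivialization of the tangent
bundle of $X$ identifies this fiber with
\[
C_{\gamma\ctr\cN_{<\gamma}}(\A^d)=\Conf_{\gamma\ctr\cN_{<\gamma}}(\A^d)\big/
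\{\text{translations and homotheties}\}.
\]

\begin{Theorem}\label{strata}
The stratum $X_\cN^\circ$ is nonempty if and only if $\cN$ is a nest. In
that case the projections to the $\Bl_{\Delta_\gamma}X^V$ identify
$X_\cN^\circ$ with the fiber product over $\Conf_{\Gamma\ctr\cN}(X)$ of the
screen bundles $\cC_\gamma$, $\gamma\in\cN$. In particular,
$X_\cN^\circ\to\Conf_{\Gamma\ctr\cN}(X)$ is a Zariski locally trivial
bundle with fiber $\prod_{\gamma\in\cN}C_{\gamma\ctr\cN_{<\gamma}}(\A^d)$.
\end{Theorem}

\begin{proof}
Let $w\in Y_n$. By Proposition~\ref{model}, the graphs of its images in
$Y_0,\dots,Y_n$ form an admissible sequence, which changes at step $i$
exactly when $w\in E_i$. So $\cN(w)$ is a nest by Lemma~\ref{nests}.

Now fix a nest $\cN$ with sequence $(F_i)$, and consider the reduced
locally closed subschemes
\[
S_i=\bigl\{w\in Y_i:\ G(w)=F_i,\ \
\cN(w)=\cN\cap\{\gamma_1,\dots,\gamma_i\}\bigr\}.
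\]
Then $S_0=B_\cN$ and $S_n=X_\cN^\circ$, and $p_i(S_i)\subseteq S_{i-1}$ by
Proposition~\ref{model}. If $\gamma_i\notin\cN$, then $F_{i-1}=F_i$ does
not contain $\gamma_i$. So $S_{i-1}$ avoids the center, and
$S_i\cong S_{i-1}$.

If $\gamma=\gamma_i\in\cN$, then $S_{i-1}$ lies in the center. Over the
chart $U$ constructed at one of its points, \eqref{newgraph} gives
\[
S_i\cap p_i^{-1}(U)=(S_{i-1}\cap U)\times
\bigl\{[\eta]\in\P(Q_\gamma):\ \eta_e=0\iff e\in F_i\cap\gamma\bigr\}.
\]
By the last assertion of Lemma~\ref{nests}, the second factor is
$C_{\gamma\ctr\cN_{<\gamma}}(\A^d)$.

We check that $[\eta]$ is the screen. The vectors $y_e$ of the chart were
obtained from the $y^0_e$ of \eqref{initial} by dividing, at certain steps,
all the vectors of one block by a common function. At each of these steps
$\gamma$ lies in the graph of the point, so by (B) it lies in the block or
shares no edge with it. Hence $y^0_e=\tau y_e=\tau s\,\eta_e$ for all
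$e\in\gamma$, where $\tau$ is a product of some of the $t_j$ and does not
depend on $e$. The projection to $\Bl_{\Delta_\gamma}X^V$ has homogeneous
coordinates $[y^0_e]_{e\in\gamma}$ on the dense configuration space, and
therefore $[\eta]$ everywhere. On $E_i$ this is the screen, written in the
trivialization $dz_v:T_x\cong\A^d$. Thus
$S_i\cong S_{i-1}\times_{B_\cN}\cC_\gamma$, and induction on $i$ gives the
fiber product.

Since $F_0$ is a flat, $\Gamma\ctr\cN$ has no looping edges. Since
$F_i\cap\gamma_i$ is a flat properly contained in $\gamma_i$, the graph
$\gamma_i\ctr\cN_{<\gamma_i}$ has at least one edge and no looping edges.
So the base and the fibers are nonempty.
\end{proof}

\begin{rem}
Forgetting the factors one at a time gives the succession of bundles in
\cite[Theorem 1]{CM}, and the fibers are those of \cite[Corollary 2]{CM}.
As in that corollary, only adjacent vertices are required to be distinct
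on a screen. Opposite corners of a square, for example, may coincide.
\end{rem}

\section{Motives of the compactifications}

Let $\widetilde Y$ be the blowup of a smooth variety $Y$ along a smooth
closed subvariety $Z$ of pure codimension $r\geq1$. Over a perfect field,
the Voevodsky motives satisfy \cite[Proposition 3.5.3]{Vo}
\begin{equation}\label{blowup}
m(\widetilde Y)\cong m(Y)\oplus\bigoplus_{\mu=1}^{r-1}m(Z)(\mu)[2\mu].
\end{equation}
For projective $Y$, the Chow motives satisfy the same formula with $h$ in
place of $m$, and with $h(Z)(\mu)$, the product of $h(Z)$ with the $\mu$-th
power of the Lefschetz motive, in place of $m(Z)(\mu)[2\mu]$
\cite[\S 9]{Ma}. In the Grothendieck ring of varieties one has
$[\widetilde Y]=[Y]+[Z](\L+\dots+\L^{r-1})$ with $\L=[\A^1]$, because the
exceptional divisor is a projective bundle over $Z$.

\subsection{The decomposition indexed by nests}

For a nest $\cN$ and $\gamma\in\cN$, let
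\[
r_{\gamma,\cN}=d\,\bigl(|V(\gamma\ctr\cN_{<\gamma})|-1\bigr).
\]
This is the codimension of $\Delta_\gamma$ in the intersection of the
$\Delta_{\gamma'}$ with $\gamma'\in\cN_{<\gamma}$, an empty intersection
being $X^V$. Let $M_\cN$ be the set of families of integers
$\mu=(\mu_\gamma)_{\gamma\in\cN}$ with
$1\leq\mu_\gamma\leq r_{\gamma,\cN}-1$, and put
$\|\mu\|=\sum_{\gamma\in\cN}\mu_\gamma$. In the sums below, the empty nest
contributes the single untwisted term for $X^V$.

\begin{Theorem}\label{motive}
If $k$ is perfect, then
\begin{equation}\label{voe}
m\bigl(\bConf_\Gamma(X)\bigr)\cong
\bigoplus_{\cN\ \mathrm{nest}}\ \bigoplus_{\mu\in M_\cN}
m\bigl(X^{V(\Gamma\ctr\cN)}\bigr)(\|\mu\|)[2\|\mu\|].
\end{equation}
If $X$ is projective, then
\begin{equation}\label{chow}
h\bigl(\bConf_\Gamma(X)\bigr)\cong
\bigoplus_{\cN\ \mathrm{nest}}\ \bigoplus_{\mu\in M_\cN}
h\bigl(X^{V(\Gamma\ctr\cN)}\bigr)(\|\mu\|).
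\end{equation}
In all cases,
\begin{equation}\label{class}
\bigl[\bConf_\Gamma(X)\bigr]=
\sum_{\cN\ \mathrm{nest}}[X]^{|V(\Gamma\ctr\cN)|}
\sum_{\mu\in M_\cN}\L^{\|\mu\|}.
\end{equation}
\end{Theorem}

\begin{proof}
For $F\in\cF_i$, Proposition~\ref{step}(a) and \eqref{blowup} give
\[
m\bigl(Z_i(F)\bigr)\cong m\bigl(Z_{i-1}(F)\bigr)\oplus
\bigoplus_{\mu=1}^{r_i(F)-1}m\bigl(Z_{i-1}(F\cup\gamma_i)\bigr)(\mu)[2\mu],
\]
where the second term is omitted unless $F\cup\gamma_i\in\cF_{i-1}$. Start
from $\bConf_\Gamma(X)=Z_n(\emptyset)$ and apply this for
$i=n,n-1,\dots,1$. A summand of the result is specified by a sequence
$(F_i)$ satisfying \eqref{adm}, together with an integer
$1\leq\mu_i\leq r_i(F_i)-1$ for each $i$ with $F_{i-1}\neq F_i$. That
summand is the motive of $Z_0(F_0)=\Delta_{F_0}$, twisted by $\sum\mu_i$
and shifted by $2\sum\mu_i$.

By Lemma~\ref{nests}, these sequences are the nests $\cN$, and we have
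$\Delta_{F_0}\cong X^{V(\Gamma\ctr\cN)}$ and $r_i(F_i)=r_{\gamma_i,\cN}$.
This is \eqref{voe}. The other two blowup formulas give \eqref{chow} and
\eqref{class} in the same way; for \eqref{chow}, note that all the $Z_i(F)$
are projective when $X$ is.
\end{proof}

\subsection{Mixed Tate motives and Hodge polynomials}

The two consequences drawn in \cite[\S\S 3.2, 3.4]{CM} for
$\bConf_\Gamma(X)$ now follow.

\begin{Corollary}
If $k$ is perfect and the motive of $X$ is mixed Tate, then so is the
motive of $\bConf_\Gamma(X)$. Over the complex numbers, the virtual Hodge
polynomial is
\[
e\bigl(\bConf_\Gamma(X)\bigr)=\sum_{\cN\ \mathrm{nest}}
e(X)^{|V(\Gamma\ctr\cN)|}
\prod_{\gamma\in\cN}\bigl(e(\P^{r_{\gamma,\cN}-1})-1\bigr).
\]
\end{Corollary}

\begin{proof}
The right hand side of \eqref{voe} is built from $m(X)$ by tensor products,
twists, shifts and finite sums, which preserve mixed Tate motives. For the
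second statement, apply the ring homomorphism $e$ to \eqref{class} and use
$\L+\dots+\L^{r-1}=[\P^{r-1}]-1$.
\end{proof}

\end{document}
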